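\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}

\title{Destabilizing curves on pointless del Pezzo surfaces and Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
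Abban, Cheltsov, Kishimoto and Mangolte proved that del Pezzo orbifolds without rational points are K\"ahler--Einstein, and that so are smooth Fano 3-folds without rational points, apart from eight explicit types. We give short proofs of both theorems. For surfaces, one application of the connectedness theorem replaces the Minimal Model Program. For 3-folds, one inequality, derived from the Hodge index theorem, replaces the separate study of eighteen deformation families.
\end{abstract}

\maketitle

In what follows $\Bbbk$ is a subfield of $\CC$ and all varieties are projective. A variety $X$ over $\Bbbk$ is \emph{pointless} if $X(\Bbbk)=\varnothing$.

\section{Introduction}
\label{section:intro}

A complex Fano variety with klt singularities carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,LXZ}. On a surface with quotient singularities this is an orbifold metric \cite{LT}. Abban, Cheltsov, Kishimoto and Mangolte \cite{ACKM} discovered that in low dimensions the absence of such a metric tends to force a rational point. For surfaces there are no exceptions.

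\begin{mainthm}[\cite{ACKM}]
\label{theorem:A}
Let $S$ be a pointless del Pezzo surface over $\Bbbk$ with quotient singularities. Then $S_\CC$ admits an orbifold K\"ahler--Einstein metric.
\end{mainthm}

For smooth 3-folds the exceptions can be listed.

\begin{mainthm}[\cite{ACKM}]
\label{theorem:B}
Let $X$ be a pointless smooth Fano 3-fold over $\Bbbk$ such that $X_\CC$ is not K\"ahler--Einstein. Then $X$ is the product of a pointless conic with $\FF_1$ or with a smooth del Pezzo surface of degree $7$, or $X$ is obtained by blowing up
\begin{enumerate}
\item a quartic elliptic curve in a pointless quadric in $\PP^4$;
\item the vertex of a quadric cone in $\PP^4$ that has no other $\Bbbk$-point;
\item a curve $\{\mathrm{point}\}\times\{\mathrm{conic}\}$ in $\PP^1\times Q$, where $Q\subset\PP^3$ is a pointless quadric;
\item a curve of anticanonical degree $4$ in a pointless form of $\PP^3$;
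\item a curve of anticanonical degree $2$ in a 3-fold of type $(4)$;
\item two disjoint curves in a 3-fold of type $(4)$, one of anticanonical degree $2$, the other geometrically irreducible and of anticanonical degree $4$.
\end{enumerate}
\end{mainthm}

In \cite{ACKM}, Theorem~\ref{theorem:A} is proved by induction on the Picard rank, using $\alpha$-invariants, subadjunction and the Minimal Model Program. The core of the proof of Theorem~\ref{theorem:B} is a sequence of eighteen lemmas, one for each of eighteen families. These use Sarkisov links, explicit equations, $\delta$-invariants of singular del Pezzo surfaces, and several papers devoted to single families. The sequel \cite{NullA} proves analogues for finite abelian groups along the same lines.

Here we prove both theorems without these tools. As in \cite{ACKM}, a theorem of Zhuang reduces the problem to divisors centered at a curve $Z$. Our main observation, Proposition~\ref{proposition:key}, is that if $(-K_X)^3<16(-K_X\cdot Z)$, then such a divisor can destabilize a smooth Fano 3-fold $X$ only when some surface $G\subset X_\CC$ satisfies
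$$
\mult_Z(G)>\frac{4(-K_X)^2\cdot G}{(-K_X)^3}.
$$
A pointless 3-fold contains no line defined over $\Bbbk$, so the hypothesis holds whenever $(-K_X)^3\leqslant 30$. This covers all eighteen families. The genus formula on K3 surfaces then shows that $\mult_Z(G)=1$. Hence $G$ has very small degree, and the few surfaces of this kind are easy to handle.

\begin{remark}
Proposition~\ref{proposition:key} is modeled on the bound of Abban and Zhuang for $\delta$-invariants in terms of Seshadri constants \cite{AZ23}. The idea of gaining from the degree of a curve goes back to their work on hypersurfaces \cite{AZ22}. Lemma~\ref{lemma:local} is a variant of Corti's inequality \cite[Theorem~3.1]{Corti}, see also \cite{FJ}, and Lemma~\ref{lemma:convex} is essentially \cite[Lemma~9.7]{Fujita}. The first reduction and the case $\tau=2$ in Section~\ref{section:surfaces} follow \cite{ACKM,NullA}, and Section~\ref{section:points} is largely a condensed version of \cite[\S4]{ACKM}. No statement of \cite{ACKM,NullA} is assumed. Like the original proof, ours takes as given the classification of smooth Fano 3-folds and of their extremal contractions, Fujita's theorem on divisorial stability, and the earlier results on the $52$ families in (i) below.
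\end{remark}

\begin{proof}[\bf Proof of Theorem~\ref{theorem:B}]
We number the $105$ families of smooth Fano 3-folds \cite{Iskovskikh,MM} as in \cite{Book}, and divide them into four sets.
\begin{enumerate}[(i)]
\item The $52$ families not listed below. All their smooth members are K\"ahler--Einstein by \cite{AZ23,Book,BL,CDF,CFKO,CFKP,DGV,Liu}.
\item The $25$ families \textnumero 2.11, 2.14, 2.20, 2.22, 2.26, 2.28, 2.30, 2.31, 2.35, 2.36, 3.8, 3.11, 3.14, 3.16, 3.18, 3.21, 3.22, 3.23, 3.24, 3.26, 3.29, 3.30, 4.5, 4.9, 4.11. They have no pointless members by Lemma~\ref{lemma:points}.
\item The $20$ families \textnumero 1.9, 1.10, 2.5, 2.9, 2.10, 2.12, 2.13, 2.16, 2.17, 2.19, 2.21, 2.24, 3.2, 3.5, 3.6, 3.7, 3.10, 3.12, 3.13, 4.13. Their pointless members are K-polystable by Theorem~\ref{theorem:twenty}.
\item The $8$ families \textnumero 2.23, 2.33, 3.28, 3.31, 4.8, 4.10, 4.12, 5.2.
\end{enumerate}
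Thus $X$ belongs to a family in (iv), and Lemma~\ref{lemma:eight} gives the required description.
\end{proof}

\noindent\textbf{Structure of the paper.}
Section~\ref{section:preliminaries} recalls the results we need, and Section~\ref{section:surfaces} proves Theorem~\ref{theorem:A}. Section~\ref{section:points} deals with the sets (ii) and (iv). Section~\ref{section:pointless} contains the main estimate and deals with the set (iii).

\section{Preliminaries}
\label{section:preliminaries}

By the Galois group we mean $\mathrm{Aut}(\CC/\Bbbk)$. A Galois-invariant subvariety of $X_\CC$ is defined over $\Bbbk$. So is a Galois-invariant contraction, once its target is replaced by a suitable form.

\begin{lemma}
\label{lemma:classical}
The following assertions hold over $\Bbbk$.
\begin{enumerate}
\item A smooth variety birational to a pointless variety is pointless.
\item A form of $\PP^n$ that has a divisor of degree coprime to $n+1$ is isomorphic to $\PP^n$.
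\item Let $Y$ be a Gorenstein Fano variety with klt singularities. If $-K_{Y_\CC}\sim rM$, where $M$ is Cartier and $h^0(M)$ is coprime to $r$, then $M$ is the class of a divisor defined over $\Bbbk$.
\item A smooth del Pezzo surface of degree $5$ has a $\Bbbk$-point.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1), (2) and (4) are the classical theorems of Lang--Nishimura, Ch\^atelet and Enriques--Swinnerton-Dyer; see \cite{GS,Poonen}. In (3), the class $M$ is Galois-invariant. The obstruction to its descent is the Brauer class of the Severi--Brauer variety $|M|$, which is killed both by $r$ and by $h^0(M)$.
\end{proof}

For a prime divisor $F$ over an $n$-dimensional Fano variety $X$, let $A_X(F)$ be its log discrepancy, and set
$$
S_X(F)=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-K_X-tF)\,dt,\qquad \beta(F)=A_X(F)-S_X(F).
$$

\begin{theorem}[{\cite[Corollary~4.14]{Zhuang}}]
\label{theorem:Zhuang}
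Let $X$ be a klt Fano variety over $\Bbbk$ such that $X_\CC$ is not K-polystable. Then $\beta(F)\leqslant 0$ for some geometrically irreducible divisor $F$ over $X$ defined over $\Bbbk$.
\end{theorem}

The center of this divisor is geometrically irreducible and defined over $\Bbbk$. So it is not a point if $X$ is pointless.

\begin{lemma}
\label{lemma:convex}
Let $D$ be a nef and big $\mathbb{R}$-divisor on a normal complex surface, and let $C$ be a nonzero effective nef Cartier divisor. Let $\tau$ be the largest number such that $D-\tau C$ is pseudo-effective. Then $f(x)=\vol(D-xC)$ satisfies $\int_0^\tau f(x)\,dx\leqslant\frac{\tau}{2}D^2$, with equality only if $f$ is linear on $[0,\tau]$.
\end{lemma}

\begin{proof}
We may assume that the surface is smooth, and it is enough to show that $f$ is convex. Let $P_x$ be the positive part of the Zariski decomposition of $D-xC$. Then $f'(x)=-2P_x\cdot C$. For $x<y$, the divisor $P_x-P_y$ is effective by maximality of the positive part. Since $C$ is nef, $f'(x)\leqslant f'(y)$.
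\end{proof}

Now let $X$ be a smooth complex Fano 3-fold. From here on we write
$$
H=-K_X,\qquad V=H^3.
$$
The \emph{degree} of a curve $Z$ is $H\cdot Z$, and the degree of a divisor $G$ is $\deg G=H^2\cdot G$. Recall that $V$ is even.

Let $G\subset X$ be a normal surface, and let $Z\subset G$ be an irreducible curve that is Cartier on $G$. Let $\tau$ be the largest number such that $H-\tau G$ is pseudo-effective. For $u\in[0,\tau]$, let $H-uG=P(u)+N(u)$ be the Zariski decomposition, with $P(u)$ nef.

\begin{theorem}[{\cite{AZ22}, \cite[Corollary~1.110]{Book}}]
\label{theorem:AZ}
Suppose that $S_X(G)<1$ and
$$
\frac{3}{V}\int_0^\tau\Big(\big(P(u)^2\cdot G\big)\,\ord_Z\big(N(u)|_G\big)+\int_0^\infty\vol\big(P(u)|_G-xZ\big)\,dx\Big)du<1.
$$
Then $\beta(F)>0$ for every prime divisor $F$ over $X$ with center $Z$.
\end{theorem}

We will never have to evaluate this integral.

\begin{corollary}
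\label{corollary:AZ}
Suppose that $S_X(G)<1$, and that a nonzero nef class $\ell$ on $G$ satisfies one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $(H-uG)\cdot\ell\leqslant Z\cdot\ell$ for all $u\in[0,\tau]$;
\item $P(u)\cdot\ell\leqslant 2Z\cdot\ell$ for all $u\in[0,\tau]$, with strict inequality for some $u$; moreover, $Z$ is nef on $G$ and is not contained in the support of any $N(u)$.
\end{enumerate}
Then $\beta(F)>0$ for every prime divisor $F$ over $X$ with center $Z$.
\end{corollary}

\begin{proof}
Taking $u=0$, we get $Z\cdot\ell>0$. The function $\frac3VP(u)^2\cdot G=-\frac1V\frac{d}{du}\vol(H-uG)$ is positive on $(0,\tau)$ and has integral $1$. Let $t(u)$ be the largest number such that $P(u)|_G-t(u)Z$ is pseudo-effective.

In case (a), intersecting with $\ell$ gives $\ord_Z(N(u)|_G)+t(u)\leqslant 1$, and the inner integral in Theorem~\ref{theorem:AZ} is less than $t(u)P(u)^2\cdot G$. In case (b), we get $t(u)\leqslant 2$, with strict inequality on an interval, and the inner integral is at most $\frac12t(u)P(u)^2\cdot G$ by Lemma~\ref{lemma:convex}. In both cases Theorem~\ref{theorem:AZ} applies.
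\end{proof}

\section{Del Pezzo surfaces with quotient singularities}
\label{section:surfaces}

\begin{proof}[\bf Proof of Theorem~\ref{theorem:A}]
Suppose that $S_\CC$ is not K-polystable. By Theorem~\ref{theorem:Zhuang}, there is a geometrically irreducible curve $\overline{C}\subset S$ with $\beta(\overline{C})\leqslant 0$. Let $f\colon T\to S$ be the minimal resolution, let $C$ be the strict transform of $\overline{C}$, and set $L=f^*(-K_S)$. Then $T$ is pointless and geometrically rational, and $-K_T=L+B$ for an effective $f$-exceptional $\QQ$-divisor $B$. Thus
\begin{equation}
\label{equation:adjunction}
C^2+2-2p_a(C)=-K_T\cdot C\geqslant L\cdot C>0.
\end{equation}
If $p_a(C)=0$, then $C^2$ is even by Lemma~\ref{lemma:classical}(2). Hence \eqref{equation:adjunction} gives $C^2\geqslant 0$, so $C$ is nef. Let $\tau$ be the largest number such that $L-\tau C$ is pseudo-effective. Since $\beta(\overline{C})\leqslant 0$, Lemma~\ref{lemma:convex} gives $\tau\geqslant 2$.

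\emph{Suppose that $\tau>2$.} We have $L\cdot C\geqslant\tau C^2$, so \eqref{equation:adjunction} gives $p_a(C)=0$ and $C^2<2$. Therefore $C^2=0$, and $|C|$ is a base point free pencil by the Riemann--Roch formula. Choose two distinct members $C_1,C_2\in|C|$, a rational number $u\in(2,\tau)$, and an effective $\QQ$-divisor $D\sim_\QQ L-uC$, all defined over $\Bbbk$. Set
$$
\Delta=B+C_1+C_2+\tfrac2uD.
$$
Then $-(K_T+\Delta)\sim_\QQ(1-\frac2u)L$ is nef and big. By the Koll\'ar--Shokurov theorem \cite[Theorem~17.4]{Flips}, the non-klt locus of $(T,\Delta)$ is geometrically connected. It contains the two fibers $C_1$ and $C_2$, so it also contains a horizontal curve. Let $\Sigma$ be the union of all horizontal curves in this locus. Then $\Sigma$ is defined over $\Bbbk$ and $\Sigma\leqslant\Delta$, so
$$
1\leqslant\Sigma\cdot C\leqslant\Delta\cdot C=2-\big(1-\tfrac2u\big)L\cdot C<2.
$$
Thus $\Sigma\cap C$ is a $\Bbbk$-point, a contradiction.

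\emph{Suppose that $\tau=2$.} We now work over $\CC$. By Lemma~\ref{lemma:convex}, the function $\vol(L-xC)$ is linear on $[0,2]$. For small $x$ it equals $(-K_S-x\overline{C})^2$, so $\overline{C}^2=0$. Since $C^2\geqslant 0$, the curve $\overline{C}$ avoids the singular points of $S$, and $|\overline{C}|$ is a base point free pencil as above.

The volume of $L-xC$ now equals its self-intersection for all $x\in[0,2]$, so its negative part vanishes. Hence $-K_S-2\overline{C}$ is nef and has square zero. It has degree $2$ on $\overline{C}$. By the base point free theorem it defines a second fibration $S_\CC\to\PP^1$, whose general fiber $\ell$ satisfies $2\overline{C}\cdot\ell=-K_S\cdot\ell=2$. The two fibrations give a birational morphism $S_\CC\to\PP^1\times\PP^1$, which is finite because $-K_S$ is ample. So $S_\CC\cong\PP^1\times\PP^1$ is K-polystable, a contradiction.
\end{proof}

\section{Rational points on smooth Fano 3-folds}
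\label{section:points}

The extremal contractions of smooth Fano 3-folds are listed in \cite{MM} and \cite[\S III.3]{Matsuki}. Galois-conjugate contractions have the same type, and their targets belong to the same family.

\begin{lemma}
\label{lemma:points}
If $X$ belongs to a family in the set {\rm(ii)}, then $X(\Bbbk)\ne\varnothing$.
\end{lemma}

\begin{proof}
Each extremal contraction used below is the only contraction of $X_\CC$ with its type and target, so it is defined over $\Bbbk$. (In fact, Matsuki's Weyl group is trivial for all these families; see \cite[Table~1]{Sharma}.) For a birational contraction $X\to Y$ with $Y$ smooth, it is enough to find a point on $Y$, by Lemma~\ref{lemma:classical}(1).

In Families \textnumero 2.28, 2.30, 2.35, 2.36, 3.14, 3.22, 3.26, 3.29, there is a contraction whose exceptional divisor is a form of $\PP^2$ with normal bundle of degree $-1$ or $-2$. It has a point by Lemma~\ref{lemma:classical}(2).

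In the following families, $X$ is the blowup of a smooth Fano 3-fold $Y$ along a form $B$ of $\PP^1$ of odd degree. The curve $B$ has a point by Lemma~\ref{lemma:classical}(2).
$$
\begin{array}{c|ccccccccccc}
X&2.31&3.11&3.16&3.18&3.21&3.23&3.24&3.30&4.5&4.9&4.11\\ \hline
Y&1.16&2.25&2.27&2.29&2.34&2.30&2.34&2.33&3.28&3.25&3.28\\
-K_Y\cdot B&3&1&1&1&7&1&5&1&7&1&1
\end{array}
$$

In Families \textnumero 2.14, 2.20, 2.22, 2.26, the 3-fold $X$ is a blowup of a form of the quintic del Pezzo 3-fold. This form lies in $\PP^6$ by Lemma~\ref{lemma:classical}(3), and its smooth hyperplane sections have points by Lemma~\ref{lemma:classical}(4).

In Family \textnumero 2.11, the 3-fold $X$ is a blowup of a form of a cubic 3-fold. This form lies in $\PP^4$ by Lemma~\ref{lemma:classical}(3), and the center of the blowup is a line defined over $\Bbbk$.

In Family \textnumero 3.8, there is a conic bundle from $X$ to a form of $\FF_1$. The $(-1)$-curve of this form has a point, so the base of its ruling is $\PP^1$. A general fiber of the composition $X\to\PP^1$ is a quintic del Pezzo surface, and Lemma~\ref{lemma:classical}(4) applies.
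\end{proof}

\begin{lemma}
\label{lemma:eight}
If $X$ is pointless and belongs to a family in the set {\rm(iv)}, then $X$ is one of the 3-folds in Theorem~\ref{theorem:B}.
\end{lemma}

\begin{proof}
Again, all contractions used below are unique of their kind, so they are defined over $\Bbbk$. Smooth 3-folds birational to $X$ are pointless.

In Families \textnumero 2.23 and 3.31, we contract $X$ to a form of a quadric 3-fold, which is smooth or a cone, respectively. This form lies in $\PP^4$ by Lemma~\ref{lemma:classical}(3), and we get (1) and (2).

In Family \textnumero 4.8, the 3-fold $X$ is the blowup of a form of $(\PP^1)^3$ along a curve $B$ of degree $(0,1,1)$. The Galois group preserves the first factor, so this form is $C\times Q$, where $C$ is a conic and $Q$ is a form of $\PP^1\times\PP^1$. The image of $B$ in $C$ is a point, so $C\cong\PP^1$. The image of $B$ in $Q$ has bidegree $(1,1)$, so its linear system embeds $Q$ in $\PP^3$. We get (3).

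In Family \textnumero 2.33, the 3-fold $X_\CC$ is the blowup of a line in $\PP^3$, and we get (4). A member of Family \textnumero 4.12 is obtained from Family \textnumero 2.33 by blowing up two fibers of the exceptional divisor, and we get (5). A member of Family \textnumero 5.2 is obtained from Family \textnumero 4.12 by blowing up the transform of a line disjoint from the first one, and we get (6).

In Families \textnumero 3.28 and 4.10, the two projections give $X=C\times S$, where $C$ is a conic and $S$ is a form of $\FF_1$ or a del Pezzo surface of degree $7$. In both cases $S$ has a Galois-invariant $(-1)$-curve. So $S$ has a point, and $C$ is pointless. In the first case, contracting this curve gives a form of $\PP^2$ with a point, so $S\cong\FF_1$.
\end{proof}

\section{K-polystability of pointless Fano 3-folds}
\label{section:pointless}

It remains to prove the following result.

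\begin{theorem}
\label{theorem:twenty}
If $X$ is pointless and belongs to a family in the set {\rm(iii)}, then $X_\CC$ is K-polystable.
\end{theorem}

\subsection{An estimate along a curve}

In this subsection, $X$ is any smooth complex Fano 3-fold, and $F$ is a prime divisor over $X$ whose center is a curve $Z$ of degree $d$. Set
$$
v=\ord_F,\qquad a=v(\mathcal{I}_Z),\qquad b=A_X(F)-a.
$$

\begin{lemma}
\label{lemma:local}
The following assertions hold.
\begin{enumerate}
\item For every effective $\QQ$-divisor $D$, we have $v(D)\leqslant b\,\mult_Z(D)$. In particular, $a\leqslant b$.
\item For general members $D_1,D_2$ of a mobile linear system, the coefficient of $Z$ in the cycle $D_1\cdot D_2$ is at least $v(D_1)^2/(ab)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lemma is local at the generic point of $Z$, and uses only that $X$ is smooth there.

(1) We may assume that $m=\mult_Z(D)>0$. Let $T$ be a general smooth surface germ through $Z$. Then $\ord_Z(D|_T)=m$, so $(X,T+\frac1mD)$ is log canonical by inversion of adjunction. Hence $a+\frac1mv(D)\leqslant A_X(F)$.

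(2) Blow up the successive centers $Z=Z_1,\ldots,Z_n$ of $v$ until $F$ appears. Set $a_i=v(\mathcal{I}_{Z_i})$, and let $\mu_i$ be the multiplicity along $Z_i$ of the strict transform of the linear system. Then $v(D_1)=\sum a_i\mu_i$, and by Noether's formula the coefficient in question is at least $\sum\mu_i^2$. By the Cauchy--Schwarz inequality, it is enough to show that $\sum a_i^2\leqslant ab$.

If $n=1$, then $a=b=1$. Otherwise, let $a'$ and $b'$ be the invariants of $F$ on the first blowup, and let $E$ be the exceptional divisor of this blowup. Since $v(E)=a$, we have $a'+b'=b$. Since $E$ is smooth and contains $Z_2$, assertion (1) gives $a'\leqslant a\leqslant b'$. By induction on $n$,
$$
\sum a_i^2\leqslant a^2+a'b'=ab-(a-a')(b'-a)\leqslant ab.\qedhere
$$
\end{proof}

\begin{proposition}
\label{proposition:key}
Suppose that $V<16d$, and that every irreducible surface $G\subset X$ satisfies
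\begin{equation}
\label{equation:key}
\mult_Z(G)\leqslant\frac{4\deg G}{V}.
\end{equation}
Then $\beta(F)\geqslant a\big(1-\frac{V}{16d}\big)>0$.
\end{proposition}

\begin{proof}
Set $L_t=H-tF$ on a smooth model containing $F$. We use the positive intersection product of Boucksom, Favre and Jonsson \cite{BFJ}. If $L_t$ is big, then \cite[Theorem~A]{BFJ} gives
$$
\vol(L_t)=\langle L_t^2\rangle\cdot L_t,\qquad \frac{d}{dt}\vol(L_t)=-3\langle L_t^2\rangle\cdot F.
$$
The function $\psi(t)=\langle L_t^2\rangle\cdot H$ is continuous where $L_t$ is big. For rational $t$, it is the supremum of $P^2\cdot H$ over all decompositions $L_t\sim_\QQ P+N$ on higher smooth models, where $P$ is an ample $\QQ$-divisor and $N$ is effective. Set $\psi(t)=0$ if $L_t$ is not big. Integrating the equality $\vol(L_t)=\psi(t)+\frac t3\frac{d}{dt}\vol(L_t)$ by parts, we get
\begin{equation}
\label{equation:S}
S_X(F)=\frac{3}{4V}\int_0^\infty\psi(t)\,dt.
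\end{equation}

Set $\theta=4b$ and $\epsilon=\frac{aV}{4d}$. Then $\epsilon<\theta$ and $\frac{d}{ab}=\frac{V}{\epsilon\theta}$. Fix a decomposition $L_t\sim_\QQ P+N$ as above, and choose $n$ such that $nP$ is very ample. Let $D_1,D_2$ be the images in $X$ of two general members of $|nP|$, and let $\overline{N}$ be the pushforward of $N$. Then
$$
\tfrac1nD_1+\overline{N}\sim_\QQ H,\qquad v\big(\tfrac1nD_1+\overline{N}\big)\geqslant t.
$$
By Lemma~\ref{lemma:local}(1) and \eqref{equation:key}, every effective $\QQ$-divisor $D$ satisfies $v(D)\leqslant\theta\deg(D)/V$. In particular, $t\leqslant\theta$. Write $\deg\overline{N}=sV$, where $0\leqslant s\leqslant 1$. Then $v(\overline{N})\leqslant\theta s$, so $v(D_1)\geqslant n(t-\theta s)$.

By the Hodge index theorem, $D_1\cdot D_2\cdot H\leqslant n^2(1-s)^2V$. The cycle $D_1\cdot D_2$ contains the image of the intersection of the two members of $|nP|$, which is a curve of degree $n^2P^2\cdot H$ different from $Z$. So Lemma~\ref{lemma:local}(2) gives
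$$
\frac{P^2\cdot H}{V}\leqslant(1-s)^2-\frac{\max\{t-\theta s,0\}^2}{\epsilon\theta}.
$$
As a function of $s$, the right hand side is decreasing on $[t/\theta,1]$. For $s\leqslant t/\theta$ it is a concave quadratic with critical point $\frac{t-\epsilon}{\theta-\epsilon}$. Taking the maximum over $s\in[0,1]$, we obtain
$$
\frac{\psi(t)}{V}\leqslant
\begin{cases}
1-\dfrac{t^2}{\epsilon\theta}&\text{if } 0\leqslant t\leqslant\epsilon,\\[3mm]
\dfrac{(\theta-t)^2}{\theta(\theta-\epsilon)}&\text{if } \epsilon\leqslant t\leqslant\theta.
\end{cases}
$$
The integral of this bound is $\frac13(\theta+\epsilon)$. So \eqref{equation:S} gives $S_X(F)\leqslant\frac14(\theta+\epsilon)=b+\frac{aV}{16d}$, while $A_X(F)=b+a$.
\end{proof}

To verify \eqref{equation:key}, we attach three numbers to an irreducible surface $G\subset X$:
$$
m=\mult_Z(G),\qquad h=\deg G,\qquad q=H\cdot G^2.
$$
Suppose that $H$ is very ample. A general member of $|H|$ is a K3 surface. On it, $G$ cuts out an integral curve of self-intersection $q$ with $d$ points of multiplicity at least $m$. Hence $q$ is even, and the genus formula and the Hodge index theorem give
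\begin{equation}
\label{equation:genus}
dm(m-1)-2\leqslant q\leqslant\frac{h^2}{V}.
\end{equation}

\begin{example}
In Families \textnumero 1.9 and 1.10, we have $G\sim nH$ for some $n\geqslant1$, and $V\leqslant 22$. If $d\geqslant 2$ and \eqref{equation:key} fails, then $m\geqslant 4n+1$, and \eqref{equation:genus} gives $32n^2+8n-2\leqslant 22n^2$, which is false. So on every smooth complex member of these families, $\beta(F)>0$ whenever the center of $F$ is a curve other than a line.
\end{example}

\subsection{The twenty families}

We use four facts about a 3-fold $X$ in the set (iii).
\begin{enumerate}[(F1)]
\item The divisor $H$ is very ample. The anticanonical image of $X$ is cut out, as a scheme, by quadrics and cubics. Quadrics suffice if $V\geqslant 20$ \cite{Iskovskikh}.
\item Every irreducible surface $G\subset X_\CC$ has $S_X(G)<1$; see \cite{Fujita} or \cite[Theorem~3.17]{Book}.
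\item An irreducible surface in $X_\CC$ that is not nef is the exceptional divisor of an extremal contraction, and so it is normal \cite{Mori}. Table~\ref{table} lists the degrees of all such surfaces, and of the fibers of all del Pezzo fibrations $X_\CC\to\PP^1$.
\item In Families \textnumero 2.21, 3.12, 2.24, 3.13, the degree of every divisor is divisible by $14$, $2$, $3$, $10$, respectively. In Families \textnumero 1.10, 2.16, 3.6, the nef cone is spanned by a basis of the Picard group, with degrees $(22)$, $(8,14)$, $(5,6,11)$, respectively.
\end{enumerate}
The numbers in (F3) and (F4) are read off from the descriptions in \cite{MM} and \cite[\S III.3]{Matsuki}; see also \cite[\S10]{Fujita}. Here one uses that the blowup of a smooth curve $B\subset Y$ of genus $g$ has exceptional divisor of degree $-K_Y\cdot B+2-2g$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l||c|c|l|l}
\textnumero&$V$&exceptional divisors&fibers&\textnumero&$V$&exceptional divisors&fibers\\ \hline
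1.9&18&&&2.21&28&$14_{1.16}$, $14_{1.16}$&\\
1.10&22&&&2.24&30&&\\
2.5&12&$6_{1.13}$&3&3.2&14&$\mathbf{2}$&$\mathbf{3}$, 6\\
2.9&16&$20_{1.17}$&&3.5&20&$\mathbf{2}$, $18_{2.34}$&$\mathbf{4}$\\
2.10&16&$8_{1.14}$&4&3.6&22&$6_{2.25}$, $16_{2.33}$&$\mathbf{5}$, 6\\
2.12&20&$20_{1.17}$, $20_{1.17}$&&3.7&24&$12_{2.32}$, $15_{2.34}$, $15_{2.34}$&6\\
2.13&20&$16_{1.16}$&&3.10&26&$8_{2.29}$, $8_{2.29}$&$\mathbf{6}$, $\mathbf{6}$\\
2.16&22&$6_{1.14}$&&3.12&28&$\mathbf{6}_{2.27}$, $14_{2.33}$, $14_{2.34}$&$\mathbf{6}$\\
2.17&24&$15_{1.16}$, $20_{1.17}$&&3.13&30&$10_{2.32}$, $10_{2.32}$, $10_{2.32}$&\\
2.19&26&$\mathbf{4}_{1.14}$, $18_{1.17}$&&4.13&26&$\mathbf{2}$, $12_{3.27}$, $14_{3.31}$, $14_{3.31}$&$\mathbf{5}$, 7, 7
\end{tabular}
\medskip
\caption{A subscript is the family of the target of the contraction. The surfaces of degree $2$ are copies of $\PP^1\times\PP^1$ with normal bundle of bidegree $(-1,-1)$. Degrees less than $V/4$ are in bold.}
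\label{table}
\end{table}

Suppose from now on that $X$ is a counterexample to Theorem~\ref{theorem:twenty}. Take $F$ as in Theorem~\ref{theorem:Zhuang}, so $\beta(F)\leqslant0$. Its center $Z$ is not a point, and it is not a surface by (F2). So $Z$ is a geometrically irreducible curve defined over $\Bbbk$. It is not a line, because it is pointless. Hence $d\geqslant 2$ and $V\leqslant30<16d$. By Proposition~\ref{proposition:key}, there is an irreducible surface $G\subset X_\CC$ with
\begin{equation}
\label{equation:bad}
4h<Vm.
\end{equation}
In particular, $G$ contains $Z$, and \eqref{equation:genus} gives $q<\frac{V}{16}m^2\leqslant\frac{15}{8}m^2$.

\begin{lemma}
\label{lemma:m}
We have $m=1$.
\end{lemma}

\begin{proof}
Suppose that $m\geqslant 2$. Then $G$ is not normal, so it is nef by (F3). Note that
\begin{equation}
\label{equation:six}
\text{if $m=2$, then $q<6$.}
\end{equation}
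Indeed, otherwise $6V\leqslant h^2$ and $2h<V$. Then $(V,h)$ is $(28,13)$ or $(30,14)$, contrary to (F4).

If $d\geqslant 4$, then $4m(m-1)-2\leqslant q<\frac{15}{8}m^2$. So $m=2$ and $q\geqslant 6$, contrary to \eqref{equation:six}.

If $d=3$, then $Z$ is not a twisted cubic by Lemma~\ref{lemma:classical}(2), so it spans a plane. This plane has $\Bbbk$-points, and it lies in every quadric containing $X$. Hence $V\leqslant 18$ by (F1). Now $3m(m-1)-2\leqslant q<\frac98m^2$ gives $m=2$ and $q\geqslant4$. So $4V\leqslant h^2$ and $2h<V\leqslant 18$, which is impossible.

Thus $Z$ is a smooth conic. Let $\Pi$ be its plane. By (F1), the ideal of $X\cap\Pi$ in $\Pi$ is the product of the equation of $Z$ and an ideal generated by forms of degree at most $1$ over $\Bbbk$. The zero set of the latter is a linear subspace contained in $X$, so it is empty. Hence $Z=X\cap\Pi$ as schemes.

Let $\widetilde{X}\to X_\CC$ be the blowup of $Z$, with exceptional divisor $E$. We denote the pullbacks of $H$ and $G$ by the same letters. The divisor $L=H-E=-K_{\widetilde{X}}$ is base point free, and $L^3=V-6>0$. So a general member $T\in|L|$ is a K3 surface. Set $z=G\cdot Z\geqslant 0$. On $T$ we have
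$$
H^2=V,\quad H\cdot E=2,\quad E^2=-2,\quad G\cdot H=h,\quad G\cdot E=z,\quad G^2=q.
$$
The strict transform $\widetilde{G}$ of $G$ cuts out on $T$ a reduced curve $C\sim G-mE$, and
$$
C^2=q-2mz-2m^2,\qquad C\cdot E=z+2m,\qquad C\cdot L=h-z-4m.
$$

\emph{Suppose that $C\cdot L>0$.} Then $C$ is irreducible by Bertini's theorem, so $C^2\geqslant-2$. Since $q<2m^2$, this forces $z=0$. The Hodge index theorem for $G$ and $H+E$ now gives
$$
2m^2-2\leqslant q\leqslant\frac{h^2}{V+2}<\frac{V^2m^2}{16(V+2)}\leqslant\frac{225}{128}m^2.
$$
So $m=2$ and $q\geqslant 6$, contrary to \eqref{equation:six}.

\emph{Suppose that $C\cdot L=0$.} Then $h=z+4m$, so $V\geqslant 18$ by \eqref{equation:bad}. The system $|L|$ maps $\widetilde{G}$ onto a curve. The components of $C$ are components of general fibers of this map, so they are numerically equivalent in $\widetilde{X}$. Each component $C_i$ has $E\cdot C_i=H\cdot C_i\geqslant 1$.

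Set $\Sigma=C$ if $G$ is defined over $\Bbbk$. Otherwise, set $\Sigma=C+C'$, where $C'$ is obtained in the same way from a Galois conjugate of $G$ different from $G$. The reduced curve $\Sigma$ has at most $s=\Sigma\cdot E$ components, so $\Sigma^2\geqslant-2s$. Both $\Sigma$ and $E'=E-\frac{4}{V-6}L$ lie in the negative definite space $L^\perp$. We have $\Sigma\cdot E'=s$ and $E'^2=-2-\frac{16}{V-6}$. The Cauchy--Schwarz inequality gives
$$
s\leqslant 4+\frac{32}{V-6}<7.
$$
Since $z+2m\geqslant 4$, we must have $\Sigma=C$. So $G$ is defined over $\Bbbk$, and $z$ is even by Lemma~\ref{lemma:classical}(2). Three possibilities remain.
\begin{itemize}
\item $(m,z)=(3,0)$. Then $h=12$, and \eqref{equation:genus} gives $10\leqslant q\leqslant 8$.
\item $(m,z)=(2,2)$. Then $h=10$, so $V>20$ by \eqref{equation:bad}. Also $s=6$, so $V\leqslant 22$. By (F4), the class of $G$ is twice that of a quintic fiber in Family \textnumero 3.6. Hence $q=0$, contrary to \eqref{equation:genus}.
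\item $(m,z)=(2,0)$. Then $h=8$, and $q=2$ by \eqref{equation:genus}. Since $G\cdot C=2$, the curve $C$ has at most two components, so $C^2\geqslant-4$. But $C^2=q-8=-6$.\qedhere
\end{itemize}
\end{proof}

\subsection{Surfaces of small degree}

We now know that $h<V/4$ and $q<2$. If $G$ is nef, then $q=0$, so $G$ is a fiber of a del Pezzo fibration by the contraction theorem. Thus, nef or not, $G$ corresponds to a bold entry of Table~\ref{table}. The next two lemmas exclude these entries, which completes the proof of Theorem~\ref{theorem:twenty}.

\begin{lemma}
\label{lemma:exceptional}
The surface $G$ is not an exceptional divisor.
\end{lemma}

\begin{proof}
Suppose that it is. In Family \textnumero 3.2, we have $G\cong\PP^1\times\PP^1$, and $H-G$ is the pullback of an ample divisor under the conic bundle $X_\CC\to\PP^1\times\PP^1$. So $\tau=1$ and $N(u)=0$.

In the other four families, there is a blowup $\pi\colon X_\CC\to Y$ of a smooth curve $B$ such that $G$ is the strict transform of a nef surface $G_Y\cong\PP^1\times\PP^1$ containing $B$:
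$$
\begin{array}{c|c|c|c|c|c}
\text{\textnumero}&Y&G_Y&\text{bidegree of }B&\text{bidegree of }H|_G&\tau\\ \hline
2.19&\PP^3&\text{quadric}&(3,2)&(1,2)&2\\
3.5&\PP^1\times\PP^2&\PP^1\times\text{conic}&(1,5)&(1,1)&3/2\\
3.12&\PP^1\times\PP^2&\PP^1\times\text{conic}&(1,3)&(1,3)&3/2\\
4.13&(\PP^1)^3&\text{diagonal}\times\PP^1&(3,1)&(1,1)&2
\end{array}
$$
In Family \textnumero 2.19, the quadric is smooth because its vertex would be a point on a pointless form of $\PP^3$. Let $E$ be the $\pi$-exceptional divisor. Then $H-uG=\pi^*(-K_Y-uG_Y)+(u-1)E$. This divisor is nef for $u\leqslant 1$, and for $1\leqslant u\leqslant\tau$ the right hand side is its Zariski decomposition. We identify $B$ with $E\cap G$. In all five families, $(H-G)|_G=-K_G$ has bidegree $(2,2)$.

Suppose that $X$ is in Family \textnumero 3.2, or that $Z\ne B$. Let $\ell$ be a ruling of $G$ with $H\cdot\ell=1$. Since $Z$ is not a line, $Z\cdot\ell\geqslant 1$. For $u\leqslant 1$ we have $P(u)\cdot\ell=1+u$. For $u\geqslant 1$ we have $P(u)\cdot\ell\leqslant P(1)\cdot\ell=2$, because $G_Y$ is nef. So Corollary~\ref{corollary:AZ}(b) applies.

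Suppose that $Z=B$. Let $\ell$ be a ruling with $Z\cdot\ell\geqslant 3$. Then
$$
(H-uG)\cdot\ell=2+(1-u)(H\cdot\ell-2)\leqslant 3
$$
for $u\in[0,2]$, so Corollary~\ref{corollary:AZ}(a) applies. In both cases $\beta(F)>0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:fiber}
The surface $G$ is not a fiber of a del Pezzo fibration.
\end{lemma}

\begin{proof}
Suppose that it is. In Families \textnumero 3.2, 3.5, 3.6, 3.12, 4.13, the fibration is determined by its degree. So its fiber $G$ through $Z$ is defined over $\Bbbk$. The exceptional divisor $R\cong\PP^1\times\PP^1$ of least degree is also defined over $\Bbbk$. The intersection $G\cap R$ is a ruling of $R$, of degree $1$, $1$, $3$, $3$, $1$, respectively. It has a $\Bbbk$-point by Lemma~\ref{lemma:classical}(2), a contradiction.

So $X$ is in Family \textnumero 3.10. It is a blowup of a pointless form $Q$ of a smooth quadric 3-fold, and over $\CC$ the center consists of two disjoint conics $B_1$ and $B_2$. Let $E_1$ and $E_2$ be the exceptional divisors, and let $M$ be the pullback of the hyperplane class. The two fibrations are given by $|M-E_1|$ and $|M-E_2|$. We may assume that $G\in|M-E_1|$. Take $G'\in|M-E_2|$, and let $\overline{G},\overline{G}{}'\subset Q_\CC$ be the images of $G,G'$. Then $G$ is the blowup of the normal quadric surface $\overline{G}$ along the scheme $\overline{G}\cap B_2$ of length $2$.

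We have $H\sim M+G+G'$. So $\tau=2$, the divisor $H-uG$ is nef for $u\leqslant 1$, and
$$
P(u)=(2-u)M+G',\qquad N(u)=(u-1)E_1\qquad\text{for } 1\leqslant u\leqslant 2.
$$
On $G$ we have $G|_G\sim0$, $M^2=M\cdot G'=2$ and $G'^2=0$.

Suppose that $G'\cdot Z>0$. Then the Galois group does not swap the two fibrations. So $G$, $E_1$ and the divisor $H-2G-E_1\sim G'$ are defined over $\Bbbk$. Since $Q$ is pointless, $\overline{G}$ is not a cone and meets $B_2$ in two distinct points. Hence $G$ is smooth. If $G'\cdot Z=1$, then $Z$ is a section of the second fibration and has a point by Lemma~\ref{lemma:classical}(2). Therefore $G'\cdot Z\geqslant 2=(H-uG)|_G\cdot G'|_G$, and Corollary~\ref{corollary:AZ}(a) applies with $\ell=G'|_G$.

Suppose that $G'\cdot Z=0$, and choose $G'$ containing $Z$. The cycle $G\cdot G'$ has degree $2\leqslant d$, so $Z=G'|_G$ is a nef Cartier divisor on $G$, and $M\cdot Z=2$. The curves $G\cap E_1$ and $G'\cap E_2$ are irreducible of degree $4$, so $Z\not\subset E_1\cup E_2$. Hence the image of $Z$ in $Q_\CC$ is a smooth conic, which equals the scheme $\overline{G}\cap\overline{G}{}'$. So $\overline{G}$ is smooth along this conic, and in particular at the points of $\overline{G}\cap B_2$. Thus $G$ is normal. Finally,
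$$
P(u)|_G\cdot M|_G=\min\{4,6-2u\}\leqslant 2M\cdot Z,
$$
so Corollary~\ref{corollary:AZ}(b) applies with $\ell=M|_G$. In both cases $\beta(F)>0$, a contradiction.
\end{proof}

\end{document}
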